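\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{float}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{setspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}

\begin{document}

\title{A Short Proof that the Geodetic Hull Number\\ is Hard for Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short reduction from {\sc Set Cover} shows that computing the geodetic hull number is NP-hard for chordal graphs, even for those of diameter $2$.
\end{abstract}

{\small
\begin{tabular}{lp{11.5cm}}
\textbf{Keywords:} & Geodetic convexity; hull number; chordal graphs; set cover
\end{tabular}
}

\section{Introduction}

In the {\it geodetic convexity} of a graph $G$, a set of vertices is {\it convex} if it contains every shortest path whose two ends it contains. The {\it hull} $H_G(S)$ of a set $S$ of vertices is the smallest convex superset of $S$, and $S$ is a {\it hull set} if its hull contains all vertices. Everett and Seidman \cite{es} introduced the {\it hull number} $h(G)$, the minimum size of a hull set. Efficient algorithms for this parameter are known for cographs, split graphs, and unit interval graphs \cite{dgkps}, and for distance-hereditary graphs \cite{kn}. Its computation is NP-hard for bipartite graphs \cite{acgnss}, partial cubes \cite{ak}, and $P_9$-free graphs \cite{dpr}, and, with the solution size as parameter, W[2]-hard for graphs of diameter $2$ \cite{kms}.

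Bessy, Dourado, Penso, and Rautenbach \cite{bdpr} found a gap in the analysis of an algorithm proposed for chordal graphs in \cite{kn}, and proved that the problem is NP-hard for this class. They reduce from a restricted form of {\sc Satisfiability}, using twelve vertices per variable. Their graphs have diameter $3$, and most of their proof is a case analysis of shortest paths of length $3$. We give a simpler proof, which also lowers the diameter to $2$. It starts from unrestricted {\sc Set Cover}, represents every set by a single path, and only ever looks at neighborhoods.

Several ingredients come from \cite{bdpr}: the constraints are placed in a clique, simplicial vertices are forced into every hull set, and each constraint gives rise to a set with convex complement. Moreover, their gadget for a negative literal is a path of order $3$ with nested neighborhoods in the clique. Our observation is that longer paths of this kind suffice for the entire reduction. They make gadgets for choosing truth values unnecessary, and they can all share one universal vertex. Using universal vertices to restrict attention to induced paths of order $3$ is a known device, see for instance \cite{asss}.

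We close the introduction with some definitions and two elementary facts. All graphs are finite and simple, $V(G)$ is the vertex set of $G$, and $N_G(v)$ is the set of neighbors of a vertex $v$. We write $[m]$ for $\{1,\ldots,m\}$. A {\it clique} is a set of pairwise adjacent vertices, and $v$ is {\it simplicial} if $N_G(v)$ is a clique. A graph is {\it chordal} if all its induced cycles are triangles. A set $W$ of vertices is {\it concave} if $V(G)\setminus W$ is convex. Thus, every hull set meets every non-empty concave set.

In a graph $G$ of diameter $2$, the shortest paths that have an interior vertex are exactly the induced paths of order $3$. This yields the following.
\begin{itemize}
\item[(A)] If $H_G(S)$ contains two non-adjacent vertices, then it contains all their common neighbors.
\item[(B)] If $N_G(w)\setminus W$ is a clique for every $w$ in $W$, then $W$ is concave.
\end{itemize}

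\section{Result}

The following is the theorem of \cite{bdpr}, with an additional restriction on the diameter.

\begin{theorem}\label{thm}
Deciding whether $h(G)\leq k$, where the input consists of a chordal graph $G$ and an integer $k$, is NP-complete. This remains true if $G$ is required to have diameter $2$.
\end{theorem}

\begin{proof}
The hull of a set is obtained in at most $|V(G)|$ rounds, each of which adds the vertices on shortest paths between those already present. A round takes polynomial time, so the problem is in NP.

An instance of {\sc Set Cover} consists of non-empty finite sets $F_1,\ldots,F_m$, with union $U$, and an integer $\ell$. Let $\tau$ be the least number of these sets whose union is $U$. Deciding whether $\tau\leq \ell$ is NP-complete \cite{karp}. List the elements of each $F_j$ in any order as $u_j^1,\ldots,u_j^{d_j}$, where $d_j=|F_j|$, and build a graph $G$ in two steps, see Figure \ref{fig}.
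\begin{itemize}
\item Take a clique $K=U\cup\{y,z\}$, where $y$ and $z$ are two new vertices.
\item For each $j$ in $[m]$, add a path $P_j=x_j^0x_j^1\ldots x_j^{d_j}$ of new vertices, and join each $x_j^i$ to $y$ and to the first $i$ elements $u_j^1,\ldots,u_j^i$ of $F_j$.
\end{itemize}

\begin{figure}[H]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt}]
\draw[rounded corners=12pt] (-0.8,-0.9) rectangle (10.3,0.4);
\node at (10.8,-0.25) {$K$};
\node at (-1.1,2) {$P_j$};
\node[v,label=below:{$y$}] (u0) at (0,0) {};
\foreach \i in {1,2,3}{
  \node[v,label=below:{$u_j^{\i}$}] (u\i) at (2.2*\i,0) {};
}
\node at (8.05,0) {$\cdots$};
\node[v,label=below:{$z$}] at (9.5,0) {};
\foreach \i in {0,1,2,3}{
  \node[v,label=above:{$x_j^{\i}$}] (x\i) at (2.2*\i,2) {};
}
\draw (x0)--(x1)--(x2)--(x3);
\foreach \a/\b in {0/0,1/0,1/1,2/0,2/1,2/2,3/0,3/1,3/2,3/3}{
  \draw (x\a)--(u\b);
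}
\end{tikzpicture}
\caption{The path for a set $F_j$ with three elements. Edges within the clique $K$ are not drawn.}
\label{fig}
\end{figure}

\noindent The construction takes polynomial time. Since $y$ is adjacent to all other vertices, while $z$ has no neighbor outside $K$, the diameter of $G$ is $2$. The neighborhoods in $K$ grow along each $P_j$, and hence
\begin{equation}\label{eq}
Q_j^i=\{x_j^{i-1},x_j^i,y,u_j^1,\ldots,u_j^{i-1}\}\quad\mbox{is a clique for all $j\in[m]$ and $i\in[d_j]$.}
\end{equation}
Delete the vertices of each $P_j$ in the order $x_j^0,x_j^1,\ldots,x_j^{d_j}$. Each is simplicial when it is deleted, because the remaining neighbors of $x_j^{i-1}$ lie in $Q_j^i$, and those of $x_j^{d_j}$ lie in $K$. A simplicial vertex is on no induced cycle of length at least $4$, and only the clique $K$ is left in the end. Therefore, $G$ is chordal.

Let $R=\{z,x_1^0,\ldots,x_m^0\}$. We prove that
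$$h(G)=|R|+\tau,$$
so that setting $k=m+1+\ell$ completes the reduction.

\medskip

\noindent For the upper bound, let $J$ be a set of $\tau$ indices with $\bigcup_{j\in J}F_j=U$, and let
$$S=R\cup\{x_j^{d_j}:j\in J\}.$$
For $j$ in $J$, the vertices $z$ and $x_j^{d_j}$ are non-adjacent, and their common neighborhood is $F_j\cup\{y\}$. Hence, $K\subseteq H_G(S)$ by (A). For all $j$ in $[m]$ and $i$ in $[d_j]$, the vertex $x_j^i$ is a common neighbor of the non-adjacent vertices $x_j^{i-1}$ and $u_j^i$. As $x_j^0\in S$, induction on $i$ and (A) show that all of $P_j$ lies in $H_G(S)$. Thus, $S$ is a hull set of size $|R|+\tau$.

\medskip

\noindent For the lower bound, let $S$ be any hull set. Every vertex $r$ in $R$ is simplicial, so $\{r\}$ is concave by (B). It follows that $R\subseteq S$.

\begin{claim}\label{claim}
For each $u$ in $U$, the set $W_u=\{u\}\cup (N_G(u)\setminus K)$ is concave.
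\end{claim}

\noindent {\it Proof of Claim \ref{claim}:}
We apply (B). The neighbors of $u$ outside $W_u$ lie in $K$. Any other vertex of $W_u$ is some $x_j^i$ with $u\in\{u_j^1,\ldots,u_j^i\}$, and its successor on $P_j$, if there is one, also belongs to $W_u$. If $u\neq u_j^i$, then its predecessor belongs to $W_u$ as well, and so $N_G(x_j^i)\setminus W_u\subseteq K$. If $u=u_j^i$, then $N_G(x_j^i)\setminus W_u$ is contained in the clique $Q_j^i$ from (\ref{eq}). $\Box$

\medskip

\noindent Each $W_u$ is disjoint from $R$, so Claim \ref{claim} implies that it contains a vertex of $S\setminus R$. In other words, the sets
$$U_v=\{u\in U: v\in W_u\}\quad\mbox{with } v\in S\setminus R$$
cover $U$. Each of them is contained in one of $F_1,\ldots,F_m$. Indeed, if $v$ lies on $P_j$, then $U_v\subseteq F_j$, and if $v$ lies in $K$, then $U_v$ has at most one element. Consequently, $\tau\leq |S\setminus R|$, that is, $|S|\geq |R|+\tau$.
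\end{proof}

\noindent The diameter in Theorem \ref{thm} cannot be lowered further, since a graph of diameter at most $1$ is complete, and its hull number equals its order.

\begin{thebibliography}{99}

\bibitem{ak} M. Albenque and K. Knauer, Convexity in partial cubes: the hull number, Discrete Math. 339 (2016) 866--876.

\bibitem{acgnss} J. Araujo, V. Campos, F. Giroire, N. Nisse, L. Sampaio, and R. Soares, On the hull number of some graph classes, Theoret. Comput. Sci. 475 (2013) 1--12.

\bibitem{asss} R.T. Ara\'ujo, R.M. Sampaio, V.F. dos Santos, and J.L. Szwarcfiter, The convexity of induced paths of order three and applications: complexity aspects, Discrete Appl. Math. 237 (2018) 33--42.

\bibitem{bdpr} S. Bessy, M.C. Dourado, L.D. Penso, and D. Rautenbach, The geodetic hull number is hard for chordal graphs, SIAM J. Discrete Math. 32 (2018) 543--547; arXiv:1704.02242.

\bibitem{dgkps} M.C. Dourado, J.G. Gimbel, J. Kratochv\'{\i}l, F. Protti, and J.L. Szwarcfiter, On the computation of the hull number of a graph, Discrete Math. 309 (2009) 5668--5674.

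\bibitem{dpr} M.C. Dourado, L.D. Penso, and D. Rautenbach, On the geodetic hull number of $P_k$-free graphs, Theoret. Comput. Sci. 640 (2016) 52--60.

\bibitem{es} M.G. Everett and S.B. Seidman, The hull number of a graph, Discrete Math. 57 (1985) 217--223.

\bibitem{kms} M.M. Kant\'e, T. Marcilon, and R. Sampaio, On the parameterized complexity of the geodesic hull number, Theoret. Comput. Sci. 791 (2019) 10--27.

\bibitem{kn} M.M. Kant\'e and L. Nourine, Polynomial time algorithms for computing a minimum hull set in distance-hereditary and chordal graphs, SIAM J. Discrete Math. 30 (2016) 311--326.

\bibitem{karp} R.M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum Press, New York, 1972, 85--103.

\end{thebibliography}

\end{document}
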